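# The smallest eigenvalue of a Hankel matrix, up to an absolute constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg, Chen and Ismail proved that a Hamburger moment problem is determinate if and only if the smallest eigenvalue $\lambda_N$ of its Hankel matrix tends to zero. We show that their lower bound for $\lambda_N$ is accurate to within a factor $2.84$, for every measure and every $N$. This follows from a size-independent bound on the ratio of the $k$-th eigenvalue to the smallest one, whose sharp order we determine. For a large class of measures on the half-line, the lower bound is asymptotically exact precisely in the determinate case. We use this to prove a conjecture of Chen and Lawrence. We also extend the determinacy criterion to every eigenvalue.

## 1. Introduction

Let $\mu$ be a positive measure on $\mathbb R$ with infinite support and finite moments $s_n$. Let
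$$\lambda_N=\lambda_{N,0}\le\lambda_{N,1}\le\dots\le\lambda_{N,N}$$
be the eigenvalues of $H_N=(s_{j+k})_{j,k=0}^N$. Let $P_j$ be the orthonormal polynomials of $\mu$, and put
$$K_N(z)=\sum_{j=0}^N|P_j(z)|^2,\qquad T_N=\frac1{2\pi}\int_0^{2\pi}K_N(e^{i\theta})\,d\theta=\operatorname{tr}H_N^{-1}.$$

Determinacy is always meant in the sense of Hamburger. Classically [1], $K_N(z)\to\infty$ for every non-real $z$ if $\mu$ is determinate, and the $K_N$ are uniformly bounded on compact sets otherwise. Thus $\mu$ is determinate if and only if $T_N\to\infty$.

Throughout, $G$ is Catalan's constant and $\gamma=e^{4G/\pi}=3.2099\ldots$

### Previous results

- Berg, Chen and Ismail [4] proved that $\lambda_N\ge1/T_N$, and that $\mu$ is determinate if and only if $\lambda_N\to0$.
- Berg and Szwarc [7] showed that this convergence can be arbitrarily slow or fast. They recorded the upper bound $\lambda_N\le((1-|z|^2)K_N(z))^{-1}$ for $|z|<1$. For each fixed indeterminate measure, they proved that $\lim_N\lambda_{N,k}$ grows superexponentially in $k$.
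- Beckermann [2] proved that $\lambda_{N,N}/\lambda_{N,0}\ge\gamma^N/(16(N+1))$ for $N\ge2$, and that this is sharp up to a factor $8\gamma(N+1)$.
- Beckermann and Townsend [3] proved bounds of the form $\lambda_{N,j+k}/\lambda_{N,j}\ge c\,e^{ck/\log N}$. These give $\lambda_NT_N=O(\log N)$, which is the best general comparison I know of.
- Asymptotics of $\lambda_N$ are known for regular classes of weights, by Szegő [13], Widom and Wilf [14], Chen and Lawrence [9], and Chen and Lubinsky [10]. For the critical weight $e^{-\sqrt x}$, a formula was conjectured in [9] and tested numerically in [11].

### New results

**Theorem 1.** For every $\mu$ and every $N$,
$$\frac1{T_N}\le\lambda_N\le\frac{2.84}{T_N}.$$
The constant $2.84$ cannot be replaced by a number smaller than $8-4\sqrt2=2.343\ldots$

The theorem of Berg, Chen and Ismail says that $\lambda_N$ and $1/T_N$ tend to zero together. Theorem 1 shows that they always have the same size, with no assumption on $\mu$. I do not determine the best constant.

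Theorem 1 follows from a gap theorem. Put
$$c_1=3,\qquad c_2=17,\qquad c_m=\frac18\binom{2m}{m}\Big(\frac\gamma2\Big)^{2m}\quad(m\ge3).$$

**Theorem 2.** For every $\mu$ and all $N\ge2m$, we have $\lambda_{N,2m}\ge c_m\lambda_{N,0}$. The constant $c_1=3$ is best possible. Moreover, for every $k\ge1$,
$$\frac{\gamma^k}{37\sqrt k}\le\inf_{\mu,\;N\ge k}\frac{\lambda_{N,k}}{\lambda_{N,0}}\le\inf_\mu\frac{\lambda_{k,k}}{\lambda_{k,0}}\le\frac{47\gamma^k}{\sqrt k}.\tag{1}$$

This removes the $\log N$ of [3] at the bottom of the spectrum. It cannot be removed at the top, since the Hilbert matrices have bounded norm and unbounded trace. The case $N=k$ reduces the gap in Beckermann's theorem to an absolute constant.

**Theorem 3.** Suppose that $\operatorname{supp}\mu\subset[0,\infty)$ and $\sum_{x\in\operatorname{supp}\mu}x/(1+x)^2=\infty$. Then $\mu$ is determinate if and only if $\lambda_NT_N\to1$.

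The sum diverges, for example, whenever the support has an accumulation point in $(0,\infty)$.

**Theorem 4 (the Chen–Lawrence conjecture).** For $d\mu=e^{-\sqrt x}\,dx$ on $(0,\infty)$,
$$\lambda_N\sim\frac{8\pi\sqrt{\log(4\pi eN)}}{(4\pi eN)^{2/\pi}}\qquad(N\to\infty).$$

**Theorem 5.** For each $k\ge0$, we have $\lim_N\lambda_{N,k}=0$ if and only if $(1+x^2)^k\,d\mu(x)$ is determinate.

The case $k=0$ is the theorem of [4]. For determinate $\mu$, the number of eigenvalues tending to zero is therefore one more than the Berg–Durán index of determinacy at a non-real point [5].

### Notation

We identify a polynomial $p=\sum p_jz^j$ with its coefficient vector and write
$$\|p\|^2=\sum|p_j|^2=\frac1{2\pi}\int_0^{2\pi}|p(e^{i\theta})|^2d\theta,\qquad\|p\|_\mu^2=\int|p|^2d\mu.$$
The Rayleigh quotient of $H_N$ is $\|p\|_\mu^2/\|p\|^2$, taken over complex polynomials of degree at most $N$. If $u_0,\dots,u_N$ is a real $\mu$-orthogonal basis of that space, then
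$$H_N^{-1}=\sum_j\frac{u_ju_j^{\mathsf T}}{\|u_j\|_\mu^2},\qquad K_N(z)=\sum_j\frac{|u_j(z)|^2}{\|u_j\|_\mu^2}=\max_{p\ne0}\frac{|p(z)|^2}{\|p\|_\mu^2}.\tag{2}$$

## 2. Reflecting zeros

Reflecting a zero of $p$ in the real axis changes $\|p\|$ but leaves $\|p\|_\mu$ unchanged. The key step is that every large subspace contains a polynomial for which reflection gains a large factor.

**Proposition 6.** Let $V$ be a $(2m+1)$-dimensional space of real polynomials of degree at most $N$. There are a nonzero $p\in V$ and a complex polynomial $f$ of degree at most $N$ such that
$$|f|=|p|\ \text{ on }\mathbb R,\qquad\|f\|^2\ge c_m\|p\|^2.$$

### 2.1. A model polynomial

Put $\omega_j=(2j-1)\pi/(2m)$ for $1\le j\le m$, and define
$$B(z)=\prod_{j=1}^m(z-e^{-i\omega_j}),\qquad\Phi(s)=\prod_{j=1}^m4(s+\sin\omega_j)^2.$$
The zeros of $B$ lie in the open lower half-plane, and $|B(x)|^2=1+x^{2m}$ for real $x$. The set of the $\omega_j$ is invariant under $\omega_j\mapsto\pi-\omega_j$, and
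$$|e^{i\omega}-e^{-i\omega_j}|\,|e^{i\omega}-e^{-i(\pi-\omega_j)}|=2|\sin\omega+\sin\omega_j|.$$
Therefore
$$|B(e^{i\omega})|^4=\Phi(\sin\omega).\tag{3}$$

For $s,\sigma\in[0,1]$ we have $s\le(s+\sigma)/(1+\sigma)\le(1+s)/2$. Hence
$$\Phi(1)s^{2m}\le\Phi(s)\le\Phi(1)\Big(\frac{1+s}2\Big)^{2m}\qquad(0\le s\le1).\tag{4}$$

By (3), $\log\Phi(1)=4\sum_jF(\omega_j-\pi/2)$, where $F(\alpha)=\log(2\cos(\alpha/2))$. On $[-\pi/2,\pi/2]$ the function $F$ has integral $2G$ and satisfies $-\frac12\le F''\le0$. The error formula for the midpoint rule gives
$$\gamma^{2m}\le\Phi(1)\le e^{\pi^2/(12m)}\gamma^{2m}.\tag{5}$$

**Lemma 7.** Put
$$g_m(\omega)=\tfrac12\big(\Phi(\sin\omega)+\Phi(-\sin\omega)\big)-4c_m\cos^2m\omega.$$
Let $\Psi\ge0$ be continuous on $[0,\pi]$, nondecreasing on $[0,\pi/2]$ and nonincreasing on $[\pi/2,\pi]$. Then $\int_0^\pi\Psi g_m\,d\omega\ge0$.

*Proof.* Write $s=\sin\omega$. Direct calculation gives
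$$g_1=8(2s^2-1),\qquad g_2=64(1-s^2)(4s^2-1).$$
For $m\ge3$, (4) and (5) give $g_m\ge\frac12\gamma^{2m}s^{2m}-4c_m$.

In each case call the right-hand side $h$. The mean of $\sin^{2l}\omega$ is $\binom{2l}l4^{-l}$, so $\int_0^{\pi/2}h=0$. There is also an $\omega_*$ with $h\le0$ on $[0,\omega_*]$ and $h\ge0$ on $[\omega_*,\pi/2]$. Consequently
$$\int_0^{\pi/2}\Psi g_m\ge\int_0^{\pi/2}\big(\Psi-\Psi(\omega_*)\big)h\ge0.$$
The interval $[\pi/2,\pi]$ is symmetric. ∎

### 2.2. Proof of Proposition 6

**Step 1: a continuous family in $V$.** For $-1<a<1$ put
$$D_a(z)=(z-a)^{2m}+(1-az)^{2m}.$$
Its leading coefficient is $1+a^{2m}$. Divide a basis of $V$ by $D_a$. The remainders form a $2m\times(2m+1)$ matrix of real rational functions of $a$, whose denominators are powers of $1+a^{2m}$.

This matrix has a nonzero null vector over the field $\mathbb R(a)$. We may take its entries to be polynomials with no common factor, so that the vector vanishes for no value of $a$. We obtain nonzero real polynomials
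$$p_a=D_aq_a\in V,\qquad\deg q_a\le N-2m,$$
where $q_a$ depends continuously on $a$.

**Step 2: choosing $a$.** Let $q_a^\sharp$ be obtained from $q_a$ by replacing each zero in the upper half-plane by its conjugate, keeping the leading coefficient. Define
$$U_a(t)=\log\big|q_a^\sharp\big(t+i\sqrt{1-t^2}\big)\big|^2\qquad(-1<t<1).$$
Up to a constant, $U_a$ is the sum, over the zeros $\zeta=\alpha+i\beta$ of $q_a$, of
$$\log\big(1+|\zeta|^2-2\alpha t+2|\beta|\sqrt{1-t^2}\big).\tag{6}$$
Each term (6) is the logarithm of a positive concave function, so it is concave. Its derivative at $t=0$ has modulus at most $1$. Therefore
$$U_a'(t)\le N\quad(t\ge0),\qquad U_a'(t)\ge-N\quad(t\le0).\tag{7}$$

The $t$-derivative of (6) is jointly continuous in $t\in(-1,1)$ and in $\zeta$ on the Riemann sphere, with value $0$ at $\zeta=\infty$. The $N-2m$ zeros of $q_a$ on the sphere vary continuously with $a$, where a drop in degree counts as a zero at $\infty$. Thus $U_a'(t)$ is jointly continuous in $(a,t)$.

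Now set
$$\psi_a(t)=U_a(t)+(2m+1)\log(1+a^2-2at),\qquad t_a=\frac{2a}{1+a^2}.$$
The function $\psi_a$ is concave, and
$$\psi_a'(t_a)=U_a'(t_a)-(2m+1)\frac{2a(1+a^2)}{(1-a^2)^2}.$$
This expression is continuous in $a$. By (7) it tends to $-\infty$ as $a\to1$ and to $+\infty$ as $a\to-1$. Fix an $a$ at which it vanishes. Then $\psi_a$ is nondecreasing to the left of $t_a$ and nonincreasing to the right.

**Step 3: comparing norms.** The map $M(z)=(z-a)/(1-az)$ preserves the unit circle and the upper half-plane. Define
$$E(z)=(1-az)^{2m}B(M(z))^2,\qquad p=p_a,\qquad f=Eq_a^\sharp.$$
Then $E$ is a polynomial of degree at most $2m$ with no zeros in the upper half-plane, and $|E|=D_a$ on $\mathbb R$. Hence $\deg f\le N$ and $|f|=|p|$ on $\mathbb R$.

For $z=e^{i\theta}$ with $0<\theta<\pi$, write
$$e_+=|E(z)|^2,\qquad e_-=|E(\bar z)|^2,\qquad e_0=|D_a(z)|^2,$$
$$r_+=|q_a^\sharp(z)|^2,\qquad r_-=|q_a^\sharp(\bar z)|^2,\qquad r_0=|q_a(z)|^2.$$
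Comparing linear factors gives $e_-\le e_0$, $r_-\le r_0\le r_+$ and $r_+r_-=r_0^2$. In particular $r_++r_-\ge2r_0$, so
$$\tfrac12e_-(r_+-r_-)\le c_me_0(r_+-r_0).$$
This rearranges to
$$\tfrac12(e_+r_++e_-r_-)-c_me_0r_0\ \ge\ r_+\Big(\tfrac12(e_++e_-)-c_me_0\Big).\tag{8}$$
The mean of the left side over $0<\theta<\pi$ is $\|f\|^2-c_m\|p\|^2$.

Substitute $e^{i\omega}=M(e^{i\theta})$. This is an increasing change of variable on $[0,\pi]$, with $d\theta=|1-az|^2\,d\omega/(1-a^2)$. By (3), the bracket on the right of (8) equals $|1-az|^{4m}g_m(\omega)$. Therefore
$$\|f\|^2-c_m\|p\|^2\ge\frac1{\pi(1-a^2)}\int_0^\pi e^{\psi_a(\cos\theta(\omega))}g_m(\omega)\,d\omega.$$
At $\omega=\pi/2$ we have $\cos\theta=\operatorname{Re}M^{-1}(i)=t_a$. By Step 2, the weight $e^{\psi_a(\cos\theta(\omega))}$ satisfies the hypotheses of Lemma 7. The integral is therefore nonnegative. ∎

## 3. Proofs of Theorems 1 and 2

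Every real positive definite Hankel matrix is $H_N$ for some admissible $\mu$. To see this, repeatedly append the odd moment $0$ and a sufficiently large even moment, and apply Hamburger's theorem. We may therefore give examples as matrices.

**Lower bounds in Theorem 2.** Apply Proposition 6 to the span of real orthonormal eigenvectors for $\lambda_{N,0},\dots,\lambda_{N,2m}$. This gives
$$c_m\lambda_{N,0}\|p\|^2\le\lambda_{N,0}\|f\|^2\le\|f\|_\mu^2=\|p\|_\mu^2\le\lambda_{N,2m}\|p\|^2,$$
which is the first assertion. The moments $(2,0,1,0,2)$ give the eigenvalues $1,1,3$, so $c_1$ is best possible.

Since $\binom{2m}m4^{-m}\ge1/(2\sqrt m)$, we have $c_m\ge\gamma^{2m}/(16\sqrt m)$ for $m\ge3$. The same bound holds for $m=1,2$ by inspection. Taking $m=\lfloor k/2\rfloor$ and using $16\gamma/\sqrt2<37$ proves the first inequality of (1) for $k\ge2$. For $k=1$ it is trivial.

**Upper bound in Theorem 2.** Let $m=\lfloor k/2\rfloor+1$, so that $k+1\le2m\le k+2$. Let $H$ be the moment matrix of size $k+1$ of the weight $(1+x^{2m})^{-2}=|B(x)|^{-4}$. All the required moments are finite.

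The Fejér–Riesz inequality states that $\int_{-1}^1|p|^2dx\le\pi\|p\|^2$. Apply it to $p$ and to $z^{2m-1}p(1/z)$, which covers the range $|x|>1$. This gives $\|H\|\le2\pi$.

Next, let $E$ be a polynomial with all its zeros in the open lower half-plane, and let $\deg p<\deg E$. The reproducing kernel formula [8, Theorem 19] gives, for non-real $z$,
$$|p(z)|^2\le\frac{|E(z)|^2-|E(\bar z)|^2}{4\pi\operatorname{Im}z}\int_{\mathbb R}\Big|\frac pE\Big|^2dx.$$
Take $E=B^2$ and write $\Phi(s)=\sum\phi_ns^n$, where $\phi_n\ge0$. For odd $n$, the mean of $\sin^{n-1}\omega$ is at most $n^{-1/2}\le\sqrt{2/(n+1)}$. By (2), (3), the Cauchy–Schwarz inequality and (4),
$$\operatorname{tr}H^{-1}\le\frac1{2\pi}\sum_{n\text{ odd}}\phi_n\sqrt{\frac2{n+1}}\le\frac{\sqrt2}{2\pi}\Big(\Phi(1)\int_0^1\Phi\Big)^{1/2}\le\frac{\Phi(1)}{\pi\sqrt{2m+1}}.$$
By (5), the condition number of $H$ is at most $2e^{\pi^2/12}\gamma^{k+2}/\sqrt k<47\gamma^k/\sqrt k$. ∎

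**Proof of Theorem 1.** We have $\lambda_NT_N=\sum_k\lambda_{N,0}/\lambda_{N,k}\ge1$. Also $c_3>42$, and $c_{m+1}/c_m\ge\frac78\gamma^2>9$ for $m\ge3$. Grouping the indices $2m$ and $2m+1$ and applying Theorem 2 gives
$$\lambda_NT_N\le2\Big(1+\sum_{m\ge1}\frac1{c_m}\Big)\le2\Big(1+\frac13+\frac1{17}+\frac9{8\cdot42}\Big)<2.84.$$
The moments $(3,0,1,0,1,0,3)$ give the eigenvalues $2\pm\sqrt2$, each twice. For them $\lambda_3T_3=8-4\sqrt2$. ∎

## 4. Proof of Theorem 3

If $\mu$ is indeterminate, interlacing gives $\lambda_NT_N\ge1+\lambda_N/\lambda_{1,1}$ for $N\ge1$. This stays away from $1$.

Suppose $\mu$ is determinate. Let $x_0,\dots,x_N>0$ be the zeros of $P_{N+1}$, and put
$$b_j=\frac{4x_j}{(1+x_j)^2}\in(0,1],\qquad S_N=\sum_jb_j.$$
The Gauss quadrature measures converge weakly to $\mu$, by the method of moments. Hence every neighbourhood of a support point contains a node for all large $N$. The hypothesis on the support then gives $S_N\to\infty$.

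Define
$$h_j(z)=\frac{x_j-z}{1+x_j},\qquad\Pi=\prod_jh_j,\qquad u_j=\Pi/h_j.$$
The $u_j$ are $\mu$-orthogonal, by Gauss quadrature. On the unit circle,
$$|u_j(-e^{i\varphi})|^2=\prod_{l\ne j}\big(1-b_l\sin^2(\varphi/2)\big).$$
For $0\le\sigma'\le\sigma\le1$ and $0\le b\le1$ we have $1-b\sigma\le(1-b\sigma')e^{-b(\sigma-\sigma')}$. So if $|\varphi'|\le\delta/2$ and $\delta\le|\varphi|\le\pi$, then
$$|u_j(-e^{i\varphi})|^2\le e^{-(S_N-1)(\sin^2(\delta/2)-\sin^2(\delta/4))}\,|u_j(-e^{i\varphi'})|^2.$$
For fixed $\delta$, the exponential factor tends to zero. Hence there is a sequence $\delta_N\to0$ such that
$$\frac1{2\pi}\int_{\delta_N<|\varphi|\le\pi}|u_j(-e^{i\varphi})|^2d\varphi\le\delta_N\|u_j\|^2\qquad\text{for all }j.\tag{9}$$

Since $|h_j(z)-1|\le|1+z|$, it follows that
$$\|\Pi-u_j\|^2\le\|(1+z)u_j\|^2\le\varepsilon_N\|u_j\|^2,\qquad\varepsilon_N=\delta_N^2+4\delta_N.$$
This bounds the distance from $u_j$ to the line spanned by $\Pi$. In the coefficient inner product, therefore,
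$$|\langle u_j,\Pi\rangle|^2\ge(1-\varepsilon_N)\|u_j\|^2\|\Pi\|^2.$$
Test $H_N^{-1}$ on the vector of the first $N+1$ coefficients of $\Pi$. By (2),
$$\frac{\|\Pi\|^2}{\lambda_N}\ge\sum_j\frac{|\langle u_j,\Pi\rangle|^2}{\|u_j\|_\mu^2}\ge(1-\varepsilon_N)T_N\|\Pi\|^2.$$
Thus $\lambda_NT_N\to1$. ∎

Dividing (9) by $\|u_j\|_\mu^2$ and summing over $j$ also gives
$$T_N\sim\frac1{2\pi}\int_{|\varphi|\le\delta_N}K_N(-e^{i\varphi})\,d\varphi.\tag{10}$$
This remains true if $\delta_N$ is replaced by any larger sequence tending to zero.

## 5. Proof of Theorem 4

Let $w(y)=|y|e^{-|y|}$ on $\mathbb R$. Let $\kappa_n(y,v)$ be the reproducing kernel of the polynomials of degree at most $n$ in $L^2(w)$. The map $y\mapsto y^2$ sends $w(y)\,dy$ to $\mu$, and $w$ is even. Hence
$$K_N(\zeta^2)=\tfrac12\big(\kappa_{2N}(\zeta,\zeta)+\kappa_{2N}(-\zeta,\zeta)\big).\tag{11}$$

**Lemma 8.** Let $\zeta=\zeta_n\to i$. Put $\eta=\operatorname{Im}\zeta$ and $W_n=(2\pi en)^{2\eta/\pi}/(4\pi)$. Then
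$$\kappa_n(\zeta,\zeta)\sim W_n,\qquad\kappa_n(-\zeta,\zeta)=o(W_n).$$

*Proof.* **Upper bound.** We use Szegő's classical argument with Jensen's inequality. Put $R=\pi n$ and consider the complement of $[-R,R]$ in the Riemann sphere. Its Green function with pole at infinity satisfies $g(\zeta)=\eta/R+O(R^{-2})$. Its harmonic measure at $\zeta$ has density
$$\nu(y)=\frac{\operatorname{Im}\big(\sqrt{R^2-\zeta^2}/(y-\zeta)\big)}{\pi\sqrt{R^2-y^2}}=\frac{(1+O(1/R))\,\eta}{\pi|y-\zeta|^2\sqrt{1-y^2/R^2}},$$
uniformly for $|y|<R$.

Let $f\ne0$ have degree at most $n$ and satisfy $\int|f|^2w\le1$. The function $\log|f|^2-2ng$ is subharmonic on this domain, and Jensen's inequality gives $\int\nu\log(|f|^2w/\nu)\le0$. Therefore
$$\log|f(\zeta)|^2\le2ng(\zeta)+\int_{-R}^R\big(\log\nu-\log|y|+|y|\big)\nu\,dy.\tag{12}$$

The density $\nu$ tends pointwise to $1/(\pi(1+y^2))$, and
$$\int\nu\log\nu\to-\log4\pi,\qquad\int\nu\log|y|\to0.$$
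Indeed, dominated convergence applies on $|y|\le R/2$, and the remaining range contributes $O(R^{-1}\log R)$.

For the last term of (12), note that
$$|y|\,\Big|\frac1{|y-\zeta|^2}-\frac1{1+y^2}\Big|=O\Big(\frac{|\zeta-i|}{1+y^2}\Big)$$
and
$$\int_{-R}^R\frac{|y|\,dy}{(1+y^2)\sqrt{1-y^2/R^2}}=\frac{2R\operatorname{arsinh}R}{\sqrt{1+R^2}}=2\log(2R)+o(1).$$
Thus $\int|y|\nu=(2\eta/\pi)\log(2R)+o(1)$. Since $2ng(\zeta)=2\eta/\pi+o(1)$, inequality (12) yields
$$\kappa_n(\zeta,\zeta)\le(1+o(1))W_n.\tag{13}$$

**Lower bound.** Write $w=hw_0$, where
$$w_0(y)=\frac y{2\sinh y},\qquad h(y)=1-e^{-2|y|}.$$
The orthonormal polynomials $e_j$ of $w_0$ are Meixner–Pollaczek polynomials with parameters $1$ and $\pi/2$ [12, §9.7]. Their generating function is
$$\sum_{j\ge0}\frac\pi2\sqrt{j+1}\,e_j(y)t^j=(1-it)^{-1+iy/\pi}(1+it)^{-1-iy/\pi}.$$
For $\operatorname{Im}y>0$ the dominant singularity is $t=-i$. Darboux's method gives, locally uniformly in the upper half-plane,
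$$e_j(y)\sim i^jj^{-1/2-iy/\pi}C(y),\qquad C(y)=\frac{2^{-iy/\pi}}{\pi\Gamma(1-iy/\pi)}.$$

Define $X_n(y)=n^{iy/\pi}C(y)^{-1}(e_0(y),\dots,e_n(y))\in\mathbb C^{n+1}$. Summing the asymptotic formula gives, locally uniformly for $y,v$ in the upper half-plane,
$$\langle X_n(y),X_n(v)\rangle\to\frac{\pi i}{y-\bar v},\qquad\big\langle X_n(y),\overline{X_n(v)}\big\rangle\to0.\tag{14}$$
The second limit holds because the terms of that sum carry the factor $(-1)^j$. The limit kernel in the first formula is strictly positive definite.

Fix $\varepsilon>0$. The function $h$ is continuous on the circle $\mathbb R\cup\{\infty\}$. By the Weierstrass theorem and Fejér–Riesz factorisation, there is a rational function $r(y)=A(y)/(y+i)^d$ with
$$h<|r|^2<h+\varepsilon\quad\text{on }\mathbb R\cup\{\infty\},$$
where $A$ has degree $d$ and all its zeros lie in the open lower half-plane. After a small perturbation, these zeros are simple and different from $-i$.

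Up to a scalar, evaluation at a point $\bar v$ of the lower half-plane is represented by $\overline{X_n(v)}$. Consider these vectors for the $d$ zeros of $A$ and for the point $-\zeta$. By (14), their Gram matrix has an invertible limit, and they are asymptotically orthogonal to $X_n(\zeta)$. So the projection of $X_n(\zeta)$ onto their span tends to zero.

It follows that there are polynomials $F_n$ of degree at most $n$ that vanish at these $d+1$ points, have $\int|F_n|^2w_0=1$, and satisfy
$$|F_n(\zeta)|^2\sim\sum_{j\le n}|e_j(\zeta)|^2\sim\frac{2^{2/\pi}\,n^{2\eta/\pi}}{2\pi\,\Gamma(1+1/\pi)^2}.\tag{15}$$
For large $n$, the function $f_n=F_n/r$ is a polynomial of degree at most $n$, with $f_n(-\zeta)=0$ and $\int|f_n|^2w\le1$.

Since $\log|r|$ is bounded and harmonic in the upper half-plane,
$$\log|r(i)|^2\le\frac1\pi\int_{\mathbb R}\frac{\log(h+\varepsilon)}{1+y^2}\,dy.$$
As $\varepsilon\downarrow0$, the right side decreases to $I=\frac1\pi\int_{\mathbb R}\frac{\log h}{1+y^2}\,dy$. Binet's second formula, integrated by parts, reads
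$$\log\Gamma(1+x)-(x+\tfrac12)\log x+x-\tfrac12\log2\pi=-\frac1\pi\int_0^\infty\frac{x\log(1-e^{-2\pi t})}{x^2+t^2}\,dt.$$
At $x=1/\pi$ it gives
$$e^{-I}=\tfrac12(\pi e)^{2/\pi}\,\Gamma(1+1/\pi)^2.$$
The product of $e^{-I}$ and the right side of (15) is asymptotic to $W_n$.

Finally, $\kappa_n(-\zeta,-\zeta)=\kappa_n(\zeta,\zeta)$ because $w$ is even. So the left side of (16) below is the maximum of $|f(\zeta)|^2$ subject to $\deg f\le n$, $\int|f|^2w\le1$ and $f(-\zeta)=0$. Test with $f_n$, let $n\to\infty$, and then let $\varepsilon\to0$. We obtain
$$\kappa_n(\zeta,\zeta)-\frac{|\kappa_n(-\zeta,\zeta)|^2}{\kappa_n(\zeta,\zeta)}\ge(1-o(1))W_n.\tag{16}$$
Together, (13) and (16) prove both assertions. ∎

We now finish the proof of Theorem 4. Put $L=\log(4\pi eN)$ and take $\zeta=ie^{i\varphi/2}$ in (11). Lemma 8 holds for every sequence tending to $i$. So for any $\delta_N\to0$,
$$K_N(-e^{i\varphi})\sim\frac1{8\pi}\exp\Big(\frac{2L}\pi\cos\frac\varphi2\Big)\qquad\text{uniformly for }|\varphi|\le\delta_N.$$
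In particular $K_N(-1)\to\infty$, so $\mu$ is determinate, and Theorem 3 and (10) apply. Enlarge $\delta_N$ in (10) so that $\delta_N\sqrt L\to\infty$. Laplace's method then gives
$$\frac1{\lambda_N}\sim T_N\sim\frac{e^{2L/\pi}}{16\pi^2}\int_{\mathbb R}e^{-L\varphi^2/(4\pi)}d\varphi=\frac{e^{2L/\pi}}{8\pi\sqrt L}.$$
This is the stated formula. ∎

## 6. Proof of Theorem 5

The limit exists by interlacing. Write $d\mu_k=(1+x^2)^k\,d\mu$.

Suppose first that $\mu_k$ is indeterminate. By [4], there is $c>0$ with $\|q\|_{\mu_k}^2\ge c\|q\|^2$ for all polynomials $q$. For $p=(z-i)^kq$ we get
$$\|p\|_\mu^2=\|q\|_{\mu_k}^2\ge c\,4^{-k}\|p\|^2.$$
These $p$ form a subspace of codimension $k$. The min–max principle gives $\lambda_{N,k}\ge c\,4^{-k}$ for all $N\ge k$.

Now suppose that $\mu_k$ is determinate. We use functionals built from derivatives at a point, of the kind studied by Berg and Durán [6]. Put $z_0=i/2$ and
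$$Jp=\big(p(z_0),p'(z_0),\dots,p^{(k)}(z_0)\big)\in\mathbb C^{k+1}.$$
Cauchy's formula gives $|Jp|\le C\|p\|$, with $C$ depending only on $k$.

We claim that the seminorm $v\mapsto\inf\{\|p\|_\mu:Jp=v\}$ on $\mathbb C^{k+1}$ vanishes identically. If not, it dominates a nonzero linear functional. Then there are $d\le k$ and numbers $a_j$ with $a_d\ne0$ such that
$$\Big|\sum_{j\le d}a_jp^{(j)}(z_0)\Big|\le\|p\|_\mu\qquad\text{for all polynomials }p.$$
Taking $p=(z-z_0)^dq$ gives $d!\,|a_d|\,|q(z_0)|\le\|q\|_{\mu_k}$ for every $q$. By (2), the kernels $K_N(z_0)$ of $\mu_k$ are then bounded. This contradicts the determinacy of $\mu_k$ and proves the claim.

Given $\varepsilon>0$, we can therefore choose polynomials $f_0,\dots,f_k$ with $\|f_j\|_\mu<\varepsilon$ such that the $Jf_j$ are the standard basis vectors. On their $(k+1)$-dimensional span,
$$\|f\|_\mu^2\le(k+1)\varepsilon^2|Jf|^2\le(k+1)C^2\varepsilon^2\|f\|^2.$$
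The min–max principle gives $\lambda_{N,k}\le(k+1)C^2\varepsilon^2$ for all large $N$. Hence $\lambda_{N,k}\to0$. ∎
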